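\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\DeclareMathOperator{\mP}{\mathbb{P}}
\DeclareMathOperator{\mE}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}

\title{A second-order improvement for the bipartite independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A \emph{bi-hole} of size $t$ in a bipartite graph consists of $t$ vertices from each part with no edge between them. For large $\Delta$ and sufficiently large $n$, every $n\times n$ bipartite graph of average degree at most $\Delta$ is known to have a bi-hole of size $(1-o(1))\frac{\log\Delta}{\Delta}n$. We show that it has one of size
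\[
\Bigl(\log\Delta+\bigl(\tfrac12-o(1)\bigr)(\log\log\Delta)^2\Bigr)\frac n\Delta .
\]
We also obtain a second-order gain of $(1-o(1))\log\log\Delta$ for all large $\Delta\le(1-\varepsilon)n$. As a consequence, the bipartite Ramsey number of $K_{t,t}$ is $O(2^t(\log t)^4/t)$, which improves the recent bound $O(2^t)$ of Mubayi and of Person. The leading constant, which lies between $1$ and $2$, remains undetermined.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Shearer~\cite{She}, a triangle-free graph with $n$ vertices and average degree $\Delta$ has an independent set of size $(1-o(1))\frac{\log\Delta}{\Delta}n$, while random graphs show that one cannot ask for more than about twice this size. The same two quantities arise in bipartite graphs when the independent set is required to meet both parts equally. We show that in the bipartite setting the value $\frac{\log\Delta}{\Delta}n$ can always be exceeded.

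An $n\times n$ bipartite graph $G=(A\cup B,E)$ has parts $A$ and $B$ of size $n$ each. A \emph{bi-hole} of size $t$ in $G$ is a pair of $t$-element sets $X\subseteq A$ and $Y\subseteq B$ joined by no edge. We write $N(v)$ for the neighborhood of a vertex $v$ and $N(S)$ for the union of the neighborhoods of the vertices in $S$. All logarithms are natural.

\begin{definition}
Let $f(n,\Delta)$ be the minimum, over all $n\times n$ bipartite graphs in which the vertices of $A$ have degree at most $\Delta$, of the size of a largest bi-hole. Let $\bar f(n,\Delta)$ be the same minimum taken over all $n\times n$ bipartite graphs with at most $\Delta n$ edges. Here $\Delta$ need not be an integer.
\end{definition}

Clearly $\bar f(n,\Delta)\le f(n,\Delta)$. Axenovich, Sereni, Snyder, and Weber~\cite{ASSW} introduced the function $f$ and proved that it lies between $\frac12\cdot\frac{\log\Delta}{\Delta}n$ and $8\cdot\frac{\log\Delta}{\Delta}n$ when $\Delta$ is large and $n$ is large in terms of $\Delta$. In the same regime, the best bounds known to us are
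\begin{equation}\label{eq:known}
(1-o(1))\frac{\log\Delta}{\Delta}n\le\bar f(n,\Delta)\le f(n,\Delta)\le(2+o(1))\frac{\log\Delta}{\Delta}n,
\end{equation}
where $o(1)$ refers to $\Delta\to\infty$. The lower bound is due to Chakraborti~\cite{Cha}, and the upper bound comes from random graphs, see~\cite{Cha,PW}. As far as we know, no earlier lower bound reaches $\frac{\log\Delta}{\Delta}n$. Our main result is the following.

\begin{theorem}\label{thm:main}
There exists $\Delta_0$ such that for all $\Delta\ge\Delta_0$ and $n\ge\Delta^{3(\log\log\Delta)^2}$,
\[
f(n,\Delta)\ge\bar f(n,\Delta)\ge\Bigl(\log\Delta+\tfrac12(\log\log\Delta)^2-3\log\log\Delta\cdot\log\log\log\Delta\Bigr)\frac n\Delta .
\]
\end{theorem}

A smaller gain persists when $n$ is not much larger than $\Delta$. The natural scale is then $1/\log\frac{n}{n-\Delta}$, which is asymptotic to $n/\Delta$ if $\Delta=o(n)$.

\begin{theorem}\label{thm:dense}
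For every $\varepsilon\in(0,1)$ there exist $C$ and $\Delta_0$ such that if $\Delta_0\le\Delta\le(1-\varepsilon)n$, then
\[
f(n,\Delta)\ge\bar f(n,\Delta)\ge\frac{\log\Delta+\log\log\Delta-4\log\log\log\Delta-C}{\log\frac{n}{n-\Delta}} .
\]
\end{theorem}

Passing to the bipartite complement gives a statement about complete bipartite subgraphs. Let $b_r(t)$ be the least $n$ such that every $r$-coloring of the edges of $K_{n,n}$ has a monochromatic $K_{t,t}$.

\begin{corollary}\label{cor:ramsey}
For every $\rho\in(0,1)$ there exists $K$ such that the following holds for all large $t$. If $n\ge K\rho^{-t}(\log t)^4/t$, then every $n\times n$ bipartite graph with at least $\rho n^2$ edges contains $K_{t,t}$. In particular, for every fixed $r\ge2$,
\[
b_r(t)=O\Bigl(\frac{(\log t)^4}{t}\,r^t\Bigr).
\]
\end{corollary}

Note that these results improve the second-order term only: they do not close the factor of $2$ in~\eqref{eq:known}.

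Section~\ref{sec:related} compares our results with earlier work. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:dense} and Corollary~\ref{cor:ramsey} in Section~\ref{sec:dense}. Section~\ref{sec:concl} lists open problems.

\section{Related problems}\label{sec:related}

The function $\bar f(n,\Delta)$ is a reformulation of the Zarankiewicz function. The counting argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} gives Theorem~\ref{thm:dense} with numerator $\log\Delta-\log\log\Delta-O(1)$, and correspondingly $b_2(t)=O(t2^t)$, see also Thomason~\cite{Tho}. Conlon~\cite{Con} proved that $b_2(t)=O(2^t\log t)$. Recently Mubayi~\cite{Mub} and, independently, Person~\cite{Per} showed that $b_r(t)=O(r^t)$. When $\Delta/n$ is fixed, Mubayi's density theorem gives the numerator $\log\Delta-O(1)$, as does Person's for $\Delta\ge n/2$. Corollary~\ref{cor:ramsey} improves these bounds on $b_r(t)$ by a factor of order $t/(\log t)^4$. The best lower bound on $b_2(t)$ has order $t2^{t/2}$ and is due to Hattingh and Henning~\cite{HH}. The gap between the exponents $t/2$ and $t$ is the dense form of the gap in~\eqref{eq:known}.

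\bigskip

The problem also has an algorithmic side. Perkins and Wang~\cite{PW} showed that, for fixed $\varepsilon>0$ and large $\Delta$, local and low-degree algorithms cannot find bi-holes of size $(1+\varepsilon)\frac{\log\Delta}{\Delta}n$ in random bipartite graphs of average degree $\Delta$. This parallels a theorem of Rahman and Vir\'ag~\cite{RV} on ordinary independent sets. Our proof of Theorem~\ref{thm:main} uses a local, randomized version of the minimum-degree greedy algorithm, which is familiar from random regular graphs, see Wormald~\cite{Wor}. The new point is a way to analyze such a process in an arbitrary bipartite graph.

\bigskip

Finally, Feige and Kogan~\cite{FK} studied partitions of bipartite graphs into bi-holes. Bounds that are effective for small degrees were given by Ehard, Mohr, and Rautenbach~\cite{EMR} and by Kogan~\cite{Kog}. We do not treat small $\Delta$ here.

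\section{Bounds on \texorpdfstring{$f(n,\Delta)$}{f(n,Delta)}}\label{sec:bounds}

Throughout this section $\Delta$ is large, and we put
\[
L\coloneqq\log\Delta\qquad\text{and}\qquad\ell\coloneqq\log\log\Delta .
\]
Both proofs add to a bi-hole vertices that have a few neighbors in it, and then delete those neighbors. Vertices with at most two neighbors in a random set already play a role in~\cite{ASSW}. We begin with two lemmas that are used in both proofs. The first is Markov's inequality.

\begin{lemma}\label{lem:markov}
Let $d,K>0$. If $m$ non-negative numbers have average at most $d$, then at least $m/(K+1)$ of them are at most $(1+1/K)d$.
\end{lemma}

The second is a form of the K\H{o}v\'ari--S\'os--Tur\'an argument that also controls the degrees of the remaining vertices. Control of this kind, combined with alternation between the two parts, is used by Conlon~\cite{Con} and Person~\cite{Per}.

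\begin{lemma}\label{lem:sample}
Let $0<p<1$ and $q\coloneqq1-p$. Consider a bipartite graph with parts $U$ and $V$ and at most $p|U||V|$ edges, where $U$ is partitioned into classes of size $M$ each. Let $s$ be a positive integer with $M\ge4s/q$. Then there are a set $S$ of $s$ vertices from a single class and a set $V'\subseteq V\setminus N(S)$ such that
\[
|V'|\ge|V|\,q^s\exp\Bigl(-\frac{4ps^2}{qM}\Bigr)
\]
and every vertex of $V'$ has at most $(p+1/s)|U|$ neighbors in $U$.
\end{lemma}

\begin{proof}
Put $c\coloneqq M/(M-s)$ and $\varphi(x)\coloneqq(\max\{0,1-cx\})^s$, which is a convex function. Since $\frac{ps}{q(M-s)}\le\frac{2ps}{qM}\le\frac12$ and $1-x\ge e^{-2x}$ on $[0,\frac12]$, we have $1-cp>0$ and
\[
\varphi(p)=q^s\Bigl(1-\frac{ps}{q(M-s)}\Bigr)^s\ge q^s\exp\Bigl(-\frac{4ps^2}{qM}\Bigr).
\]

Choose a class uniformly at random, and let $S$ be a uniformly random $s$-element subset of it. Given the class, a vertex with $xM$ neighbors in it lies outside $N(S)$ with probability $\binom{M-xM}{s}/\binom Ms\ge\varphi(x)$. By Jensen's inequality, $\mP[v\notin N(S)]\ge\varphi(x_v)$ for every $v\in V$, where $x_v\coloneqq\deg(v)/|U|$.

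Let $V'$ be the set of vertices $v\in V\setminus N(S)$ with $x_v\le p+1/s$. The tangent $\tau$ to $\varphi$ at $p$ is decreasing and vanishes at $p+(1-cp)/(cs)\le p+1/s$. As $\varphi\ge\tau$ and the average of the numbers $x_v$ is at most $p$, it follows that
\[
\mE|V'|\ge\sum_{v\,:\,x_v\le p+1/s}\varphi(x_v)\ge\sum_{v\in V}\tau(x_v)\ge|V|\,\tau(p)=|V|\,\varphi(p).
\]
Some choice of $S$ therefore has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe the idea, measuring sizes in units of $n/\Delta$. Lemma~\ref{lem:sample} provides sets $X\subseteq A$ and $Y\subseteq B$ with no edge between them, where $X$ has $L-O(\ell)$ units and $Y$ has $L+\gamma$ units, with $\gamma$ of order $L$. We then trade the surplus $\gamma$ for new vertices of $X$. If degrees into $Y$ followed a Poisson law, many vertices of $A$ would have at most $j\approx\gamma/\log(L/\gamma)$ neighbors in $Y$. Adding one unit of them to $X$ costs at most $j$ units of $Y$. This can be repeated about
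\[
\int_{\ell^2}^{L}\log(L/\gamma)\,\frac{d\gamma}{\gamma}\approx\frac{\ell^2}{2}
\]
times before the surplus drops to $\ell^2$.

The difficulty is that, in an arbitrary graph, $Y$ need not resemble a uniformly random set after a few rounds. We get around this by keeping $Y$ monotone in the following sense. A random set $Y$ is \emph{monotone} if it is a function of finitely many independent $\{0,1\}$-valued random variables, and changing one of them from $0$ to $1$ never removes an element from $Y$. We use the inequality of Harris~\cite{Har}.

\begin{lemma}[Harris's inequality]\label{lem:harris}
If $F_1$ and $F_2$ are non-decreasing functions of the same finite family of independent $\{0,1\}$-valued random variables, then $\Cov(F_1,F_2)\ge0$.
\end{lemma}

The next lemma says that a monotone set is small with at least roughly the Poisson probability. Inequality~\eqref{eq:convex} in its proof is a special case of a known comparison for positively dependent random variables, see Denuit, Dhaene, and Ribas~\cite{DDR}. We include the short argument.

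\begin{lemma}\label{lem:tail}
Let $j$ be an integer with $1\le j\le\mu/2$. Let $Y$ be a monotone random subset of a finite set such that $\mE|Y|\le\mu$ and $\mP[y\in Y]\le1/\mu$ for every $y$. Then
\[
\mP[\,|Y|\le j\,]\ge e^{-\mu-3}\Bigl(\frac\mu j\Bigr)^j .
\]
\end{lemma}

\begin{proof}
By adding new elements, each included independently with probability at most $1/\mu$, we may assume that $\mE|Y|=\mu$. Let $\xi_1,\dots,\xi_m$ be the indicators of the elements, and let $\pi_i\coloneqq\mE\xi_i$. Let $\xi_1',\dots,\xi_m'$ be $\{0,1\}$-valued variables with the same means, independent of each other and of the variables defining $Y$. We assert that the convex function $\psi(z)\coloneqq\max\{0,j+1-z\}$ satisfies
\begin{equation}\label{eq:convex}
\mE\psi(\xi_1+\dots+\xi_m)\ge\mE\psi(\xi_1'+\dots+\xi_m').
\end{equation}
Indeed, fix $i$ and put $Z\coloneqq\sum_{h<i}\xi_h'+\sum_{h>i}\xi_h$. Then
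\[
\mE\psi(Z+\xi_i)-\mE\psi(Z+\xi_i')=\Cov\bigl(\xi_i,\ \psi(Z+1)-\psi(Z)\bigr).
\]
By convexity, $\psi(Z+1)-\psi(Z)$ is non-decreasing in $Z$, so this covariance is non-negative by Lemma~\ref{lem:harris}. Summing over $i$ gives~\eqref{eq:convex}. Consequently,
\[
(j+1)\mP[\,|Y|\le j\,]\ge\mE\psi(|Y|)\ge\mP[\xi_1'+\dots+\xi_m'=j]\ge\prod_{i=1}^m(1-\pi_i)\cdot\sum_{|I|=j}\prod_{i\in I}\pi_i .
\]
Since $\pi_i\le1/\mu\le1/2$, the first factor is at least $\exp(-\sum_i(\pi_i+\pi_i^2))\ge e^{-\mu-1}$. Choosing the elements of $I$ one at a time shows that the second factor is at least $(\mu-1)^j/j!\ge\mu^j/(2\cdot j!)$. The lemma follows because $(j+1)!\le2j^j$ and $4e<e^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=(A\cup B,E)$ be an $n\times n$ bipartite graph with at most $\Delta n$ edges. Put $p\coloneqq\Delta/n$ and $u\coloneqq n/\Delta$. We start by passing to a subgraph with controlled degrees.

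\begin{claim}\label{cl:start}
There are sets $X_0\subseteq A_0\subseteq A$ and $H\subseteq B\setminus N(X_0)$ with
\[
|A_0|\ge\frac n{L+1},\qquad|X_0|=\lceil(L-4\ell)u\rceil,\qquad|H|\ge L^3u,
\]
such that every vertex of $H$ has at most $(1+3/L)p|A_0|$ neighbors in $A_0$, and $G[A_0\cup H]$ has maximum degree at most $2\Delta$.
\end{claim}

\begin{subproof}
By Lemma~\ref{lem:markov}, the set $A_0$ of vertices of $A$ with degree at most $(1+1/L)\Delta$ has size at least $n/(L+1)$. Apply Lemma~\ref{lem:sample} with $U=A_0$ as a single class, $V=B$, $s\coloneqq\lceil(L-4\ell)u\rceil$, and $p_0\coloneqq(1+1/L)p$ in place of $p$. This is possible because $s/|A_0|=O(L^2/\Delta)$. Call the resulting sets $X_0$ and $H$. We have $p_0s^2/|A_0|=O(L^3/\Delta)$ and
\[
(1-p_0)^s\ge\exp(-p_0s-p_0^2s)\ge\exp(-L+4\ell-O(1)).
\]
Hence $|H|=\Omega(L^4u)$, which is at least $L^3u$. The degree bounds follow from $p_0+1/s\le(1+3/L)p$.
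\end{subproof}

From now on we work in $G[A_0\cup H]$. The process will have
\[
k\coloneqq\bigl\lfloor\tfrac12\ell^2-2\ell\log\ell-9\ell\bigr\rfloor
\]
rounds. Its parameters are given by $\gamma_0\coloneqq e^{-10}L$ and
\[
v_i\coloneqq\log(L/\gamma_i),\qquad j_i\coloneqq\Bigl\lceil\frac{\gamma_i+4\ell}{v_i}\Bigr\rceil,\qquad\gamma_{i+1}\coloneqq\gamma_i-j_i .
\]

\begin{claim}\label{cl:schedule}
For $0\le i\le k$ we have $\ell^2\le\gamma_i\le\gamma_0$, $1\le j_i\le\gamma_i$, and $(L/j_i)^{j_i}\ge L^4e^{\gamma_i}$.
\end{claim}

\begin{subproof}
The function $\Phi(v)\coloneqq v^2/2-9v$ is increasing for $v\ge9$, and $\Phi(\ell-2\log\ell)\ge k$. We show by induction that $v_i\ge10$ and $\Phi(v_i)\le i$. This holds for $i=0$, as $v_0=10$.

Suppose that it holds for some $i\le k$. Then $10\le v_i\le\ell-2\log\ell$, that is, $\ell^2\le\gamma_i\le\gamma_0$. Therefore $1\le j_i\le(\gamma_i+5\ell)/v_i$, and
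\[
\frac{j_i}{\gamma_i}\le\frac{1+5/\ell}{v_i}\le\frac1{v_i}+\frac5{v_i^2}\le\frac{3}{2v_i}.
\]
In particular $j_i\le\gamma_i$, so $j_i\log(L/j_i)\ge j_iv_i\ge\gamma_i+4\ell$. This gives the stated inequalities for $i$. Moreover, since $-\log(1-x)\le x+x^2$ on $[0,\frac12]$,
\[
0<v_{i+1}-v_i=-\log\Bigl(1-\frac{j_i}{\gamma_i}\Bigr)\le\frac{v_i+8}{v_i^2}<1 .
\]
It follows that
\[
\Phi(v_{i+1})-\Phi(v_i)=(v_{i+1}-v_i)\Bigl(\frac{v_i+v_{i+1}}2-9\Bigr)\le\frac{(v_i+8)(v_i-8)}{v_i^2}<1,
\]
which completes the induction.
\end{subproof}

The next claim supplies vertices of small degree in every round.

\begin{claim}\label{cl:supply}
Let $0\le i<k$, and let $Y$ be a monotone random subset of $H$ with $\mE|Y|=(L+\gamma_i)u$ and $\mP[y\in Y]\le2/L^2$ for all $y\in H$. Then the expected number of vertices of $A_0$ with at most $j_i$ neighbors in $Y$ is at least $2Lu$.
\end{claim}

\begin{subproof}
By the degree bound in Claim~\ref{cl:start},
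\[
\frac1{|A_0|}\sum_{a\in A_0}\mE|N(a)\cap Y|\le(1+3/L)\,p\,\mE|Y|\le L+\gamma_i+4 .
\]
Put $\mu\coloneqq L+\gamma_i+5$. By Lemma~\ref{lem:markov} with $K=2L$, at least $|A_0|/(2L+1)$ vertices $a\in A_0$ satisfy $\mE|N(a)\cap Y|\le\mu$. For each of them, Lemma~\ref{lem:tail} applies to the monotone set $N(a)\cap Y$. Together with Claim~\ref{cl:schedule}, it gives
\[
\mP[\,|N(a)\cap Y|\le j_i\,]\ge e^{-L-\gamma_i-8}(L/j_i)^{j_i}\ge e^{-8}L^4/\Delta .
\]
The expected number in question is thus at least $\frac{e^{-8}L^4}{(L+1)(2L+1)}u\ge2Lu$.
\end{subproof}

We now construct random sets $X_0\subseteq\dots\subseteq X_k\subseteq A_0$ and $H\supseteq Y_0\supseteq\dots\supseteq Y_k$ such that, for every $i$,
\begin{enumerate}
\item[(i)] there is no edge between $X_i$ and $Y_i$;
\item[(ii)] $\mE|X_i|=|X_0|+iu$ and $\mE|Y_i|=(L+\gamma_i)u$;
\item[(iii)] $Y_i$ is monotone.
\end{enumerate}
Let $Y_0$ contain each vertex of $H$ independently with probability $(L+\gamma_0)u/|H|$. This probability is at most $2/L^2$, so $\mP[y\in Y_i]\le2/L^2$ will hold for all $i$ and $y$. Properties (i)--(iii) are clear for $i=0$.

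Suppose that $X_i$ and $Y_i$ have been constructed for some $i<k$. Let $T_i$ be the set of vertices of $A_0$ with at most $j_i$ neighbors in $Y_i$. Then $X_i\subseteq T_i$ by~(i), and Claim~\ref{cl:supply} and~(ii) show that $\mE|T_i\setminus X_i|\ge u$. Declare each vertex of $A_0$ \emph{active} with probability $u/\mE|T_i\setminus X_i|$, independently of the other vertices and of all previous choices. This probability is a fixed number: it does not depend on the outcome of the earlier rounds. Let $S_i$ be the set of active vertices in $T_i$, and put
\[
X_{i+1}\coloneqq X_i\cup S_i\qquad\text{and}\qquad Y_i'\coloneqq Y_i\setminus N(S_i).
\]
Then $\mE|S_i\setminus X_i|=u$. Each vertex of $S_i\setminus X_i$ has at most $j_i$ neighbors in $Y_i$, and the vertices of $X_i$ have none. Hence
\[
\mE|Y_i'|\ge\mE|Y_i|-j_iu=(L+\gamma_{i+1})u .
\]
Declare each vertex of $H$ \emph{retained} with probability $(L+\gamma_{i+1})u/\mE|Y_i'|$, again independently, and let $Y_{i+1}$ be the set of retained vertices in $Y_i'$.

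Properties (i) and (ii) hold for $i+1$ by construction. For (iii), observe that $y\in Y_{i+1}$ if and only if $y\in Y_i$, the vertex $y$ is retained, and every neighbor of $y$ in $A_0$ is inactive or has more than $j_i$ neighbors in $Y_i$. This condition is increasing in $Y_i$, in the indicators of being retained, and in the indicators of being inactive. So $Y_{i+1}$ is monotone.

It remains to find a single outcome in which both $X_k$ and $Y_k$ are large. By induction on $i$, whether a vertex belongs to $X_i\cup Y_i$ depends only on the random choices made at vertices within distance $2i$ of it. These events, for $i=k$, are therefore independent for two vertices at distance more than $4k$. The maximum degree is at most $2\Delta$ and $4k\le2\ell^2$, so $|X_k|$ and $|Y_k|$ both have variance at most $2n(2\Delta)^{2\ell^2}$. By Chebyshev's inequality, each of them deviates from its mean by more than $u$ with probability at most
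\[
\frac{2\Delta^2(2\Delta)^{2\ell^2}}{n}<\frac12,
\]
where we used $n\ge\Delta^{3\ell^2}$. By (ii) and Claim~\ref{cl:schedule}, some outcome thus satisfies
\[
|X_k|\ge(L-4\ell+k-1)u\qquad\text{and}\qquad|Y_k|\ge(L+\ell^2-1)u .
\]
Both quantities exceed $(L+\frac12\ell^2-3\ell\log\ell)u$ when $\Delta$ is large. In view of (i), this proves Theorem~\ref{thm:main}.
\end{proof}

\subsection{Bounding \texorpdfstring{$f(n,\Delta)$}{f(n,Delta)} when \texorpdfstring{$\Delta$}{Delta} is large}\label{sec:dense}

When $n$ is comparable to $\Delta$, the concentration argument above is not available. We instead make a single trade, which can be prepared by averaging alone. We first fix most of $Y$, together with a large set $Q\subseteq A$ of vertices having only $j$ neighbors in it. Most of $X$ is taken from a subset of $Q$ whose members have these neighbors in a common small set. Then we enlarge $Y$ beyond the target size, and spend the surplus on further vertices of $Q$.

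\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $G=(A\cup B,E)$ be an $n\times n$ bipartite graph with at most $\Delta n$ edges. Put $p\coloneqq\Delta/n$, $u\coloneqq1/\log\frac1{1-p}$, and $j\coloneqq\lceil\ell\rceil$. Implicit constants in this proof depend only on $\varepsilon$, and $\Delta_0$ is chosen last. From $p\le\log\frac1{1-p}\le p/\varepsilon$ we get
\[
\varepsilon\le pu\le1,\qquad u\ge\varepsilon,\qquad n\ge e^Lu .
\]
We shall also use that if $p'=(1+O(1/L))p$ and $0\le s\le Lu$, then
\begin{equation}\label{eq:power}
1-p'\ge\varepsilon/2\qquad\text{and}\qquad(1-p')^s\ge\exp(-s/u-O(1)).
\end{equation}
Both inequalities follow from $(1-p')/(1-p)=1+O(p/L)$.

By Lemma~\ref{lem:markov}, there is a set $A_0\subseteq A$ of at least $n/(L+1)$ vertices of degree at most $D\coloneqq\lfloor(1+1/L)\Delta\rfloor$, where $\Delta\le D<n$. Adding edges creates no bi-hole, so we may assume that every vertex of $A_0$ has degree exactly $D$. Put
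\[
s_1\coloneqq\lfloor(L-\ell^2)u\rfloor,\qquad p_1\coloneqq\frac D{n-s_1}=(1+O(1/L))p,\qquad M\coloneqq\lceil L^3u\rceil .
\]

\begin{claim}\label{cl:classes}
There are a set $R\subseteq B$ of size $s_1$ and a set $Q\subseteq A_0$ with
\[
|Q|\ge u\exp\bigl(2\ell^2-\ell\log\ell-O(\ell)\bigr)
\]
such that every vertex of $Q$ has exactly $j$ neighbors in $R$. Moreover, $Q$ can be partitioned into classes of size $M$ so that $|N(W)\cap R|=O(\ell u)$ for every class $W$.
\end{claim}

\begin{subproof}
Choose $R$ uniformly at random among the $s_1$-element subsets of $B$. A vertex of $A_0$ has exactly $j$ neighbors in $R$ with probability
\[
\binom{s_1}{j}\prod_{i=0}^{s_1-j-1}\Bigl(1-\frac D{n-i}\Bigr)\prod_{i=0}^{j-1}\frac{D-i}{n-s_1+j-i}\ \ge\ \Bigl(\frac{s_1}{j}\Bigr)^j(1-p_1)^{s_1}\Bigl(\frac p2\Bigr)^j .
\]
Since $ps_1=\Omega(L)$, it follows from~\eqref{eq:power} that we can fix $R$ for which the set $Q_0$ of such vertices satisfies
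\[
|Q_0|\ge u\,e^{\ell^2-O(\ell)}(L/j)^j .
\]

Split $R$ into $\lceil L\rceil$ blocks, each of size at most $u+1$. Assign to each vertex of $Q_0$ a \emph{type}, namely a set of $j$ blocks that together contain its neighbors in $R$. Divide the vertices of each type into classes of size $M$, discarding fewer than $M$ of them. The total number of discarded vertices is at most
\[
M\binom{\lceil L\rceil}{j}\le u\,e^{O(\ell)}(L/j)^j\le|Q_0|/2 .
\]
Let $Q$ consist of the remaining vertices. The bound on $|Q|$ holds because $j\log(L/j)\ge\ell^2-\ell\log\ell-O(\ell)$. The neighbors in $R$ of any one class lie in $j$ blocks, so there are $O(\ell u)$ of them.
\end{subproof}

The graph between $Q$ and $B\setminus R$ has at most $D|Q|=p_1|Q||B\setminus R|$ edges. Apply Lemma~\ref{lem:sample} to it, with $U=Q$, the classes from Claim~\ref{cl:classes}, and $s_2\coloneqq\lfloor(L-3\log\ell)u\rfloor$ in place of $s$. Here $s_2/M=O(1/L^2)$ and $p_1s_2^2/M=O(1/L)$. We obtain a set $X_0$ of $s_2$ vertices from a single class and a set $H\subseteq B\setminus(R\cup N(X_0))$ which, by~\eqref{eq:power}, satisfies
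\[
|H|=\Omega(ne^{-s_2/u})=\Omega(\ell^3u).
\]
Furthermore, every vertex of $H$ has at most $p_2|Q|$ neighbors in $Q$, where $p_2\coloneqq p_1+1/s_2=(1+O(1/L))p$.

Next, put
\[
s_3\coloneqq\lceil(2\ell^2-\ell\log\ell-C_1\ell)u\rceil,
\]
where $C_1>0$ is a constant to be chosen. Apply Lemma~\ref{lem:sample} with $U=H$ as a single class, $V=Q$, and $p_2,s_3$ in place of $p,s$. Now $s_3/|H|=O(1/\ell)$ and $p_2s_3^2/|H|=O(\ell)$. We obtain a set $S\subseteq H$ of size $s_3$ and a set $Q'\subseteq Q\setminus N(S)$ with
\[
|Q'|\ge|Q|\exp(-s_3/u-O(\ell))\ge u\exp(C_1\ell-O(\ell)).
\]
The implicit constants do not depend on $C_1$, so we can fix $C_1=C_1(\varepsilon)$ such that $|Q'|\ge L^2u$.

Finally, let $t\coloneqq\lceil(L+\ell-4\log\ell-C)u\rceil$, where $C>0$ is to be chosen. Since $|Q'|\ge t\ge s_2$, there is a set $X_1\subseteq Q'\setminus X_0$ with
\[
|X_1|=t-s_2\le(\ell-\log\ell-C+O(1))u .
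\]
Put $X\coloneqq X_0\cup X_1$ and $Y\coloneqq S\cup(R\setminus N(X))$. There is no edge between $X$ and $Y$, because $S\subseteq H$ and $X_1\subseteq Q'$. By Claim~\ref{cl:classes},
\[
|N(X)\cap R|\le O(\ell u)+j|X_1|\le(\ell^2-\ell\log\ell-C\ell+O(\ell))u .
\]
The sets $S$ and $R$ are disjoint, and hence
\[
|Y|=s_1+s_3-|N(X)\cap R|\ge\bigl(L+(C-C_1)\ell-O(\ell)\bigr)u .
\]
For a sufficiently large constant $C=C(\varepsilon)$, this is at least $(L+\ell)u\ge t$. As $|X|=t$, the graph $G$ has a bi-hole of size $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
By passing to a densest induced subgraph with parts of the required size, we may assume that $n=\lceil K\rho^{-t}(\log t)^4/t\rceil$. The bipartite complement has at most $\Delta n$ edges, where $\Delta\coloneqq(1-\rho)n$, and $\log\frac n{n-\Delta}=\log(1/\rho)$. For $t$ large in terms of $K$ and $\rho$,
\[
L=t\log(1/\rho)-\log t+4\log\log t+\log K+O(1),
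\]
while $\ell=\log t+O(1)$ and $\log\ell=\log\log t+O(1)$. Here the implicit constants depend only on $\rho$. Thus $L+\ell-4\log\ell-C\ge t\log(1/\rho)$ if $K$ is large enough, and Theorem~\ref{thm:dense} with $\varepsilon=\rho$ gives a bi-hole of size $t$ in the complement. The bound on $b_r(t)$ follows by taking $\rho=1/r$ and a most frequent color.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We were unable to improve either leading constant in~\eqref{eq:known}. The process behind Theorem~\ref{thm:main} is local, so the result of Perkins and Wang~\cite{PW} indicates that a positive answer to the following problem would need a different kind of argument.

\begin{problem}
Is there $c>0$ such that $f(n,\Delta)\ge(1+c)\frac{\log\Delta}{\Delta}n$ whenever $\Delta$ is large and $n$ is large in terms of $\Delta$?
\end{problem}

The second-order gain in Theorem~\ref{thm:dense} is smaller than that in Theorem~\ref{thm:main}. Monotonicity controls only the expected sizes of the two sets, and we need $n$ to be large in order to attain both expectations in one outcome. We do not know how to repeat the trade between the two sides when $\Delta$ is linear in $n$.

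\begin{problem}
Does Theorem~\ref{thm:dense} hold with numerator $\log\Delta+c(\log\log\Delta)^2$ for some $c>0$? In particular, is $b_2(t)\le2^{\,t-\Omega((\log t)^2)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ASSW} M.~Axenovich, J.-S.~Sereni, R.~Snyder, and L.~Weber, \emph{Bipartite independence number in graphs with bounded maximum degree}, arXiv:2002.10930 (2020).

\bibitem{Cha} D.~Chakraborti, \emph{Extremal bipartite independence number and balanced coloring}, European J. Combin. \textbf{113} (2023), 103750.

\bibitem{Con} D.~Conlon, \emph{A new upper bound for the bipartite Ramsey problem}, J. Graph Theory \textbf{58} (2008), 351--356.

\bibitem{DDR} M.~Denuit, J.~Dhaene, and C.~Ribas, \emph{Does positive dependence between individual risks increase stop-loss premiums?}, Insurance Math. Econom. \textbf{28} (2001), 305--308.

\bibitem{EMR} S.~Ehard, E.~Mohr, and D.~Rautenbach, \emph{Biholes in balanced bipartite graphs}, arXiv:2004.03245 (2020).

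\bibitem{FK} U.~Feige and S.~Kogan, \emph{Balanced coloring of bipartite graphs}, J. Graph Theory \textbf{64} (2010), 277--291.

\bibitem{Har} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{HH} J.~H.~Hattingh and M.~A.~Henning, \emph{Bipartite Ramsey theory}, Util. Math. \textbf{53} (1998), 217--230.

\bibitem{Kog} S.~Kogan, \emph{A note on a Caro--Wei bound for the bipartite independence number in graphs}, arXiv:2008.03730 (2020).

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Mub} D.~Mubayi, \emph{Sharper Zarankiewicz and diagonal bipartite Ramsey bounds}, arXiv:2609.32937 (2026).

\bibitem{PW} W.~Perkins and Y.~Wang, \emph{On the hardness of finding balanced independent sets in random bipartite graphs}, Proceedings of the 2024 ACM-SIAM Symposium on Discrete Algorithms, 2376--2397.

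\bibitem{Per} Y.~Person, \emph{Another proof that the two color bipartite Ramsey number is $O(2^t)$}, arXiv:2609.40288 (2026).

\bibitem{RV} M.~Rahman and B.~Vir\'ag, \emph{Local algorithms for independent sets are half-optimal}, Ann. Probab. \textbf{45} (2017), 1543--1577.

\bibitem{She} J.~B.~Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\bibitem{Tho} A.~Thomason, \emph{On finite Ramsey numbers}, European J. Combin. \textbf{3} (1982), 263--273.

\bibitem{Wor} N.~C.~Wormald, \emph{Differential equations for random processes and random graphs}, Ann. Appl. Probab. \textbf{5} (1995), 1217--1235.

\end{thebibliography}

\end{document}
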